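\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Chaos at Every Energy in the Classical Hydrogen Molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classical hydrogen molecule with fixed nuclei has symbolic
dynamics, positive topological entropy and exponentially many unstable
periodic orbits at every energy and every internuclear distance. No small
parameter and no numerical input is used.

The proof rests on the simultaneous collision of the two electrons with the
two protons. We show that the passage through it has differentiability exactly
$4/3$, and that this forces the separatrices of the ionization threshold to
split. The same singularity excludes smooth quasi-periodic tori with twist that
cross the collision set transversally, however weakly the two atoms are
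coupled. We also bound the parallel stability index of the axial Wannier orbits
at all energies and find its behavior for separated atoms.
\end{abstract}

\section{Introduction}

The old quantum theory requires motion on invariant tori. Such tori exist for
the hydrogen atom and for H$_2^+$ with fixed nuclei. For a chaotic system they
are replaced by the periodic orbits that enter Gutzwiller's trace
formula~\cite{MG}. One must therefore know which of the two structures a system
has before quantizing it semiclassically.

For helium, numerical work found a binary code for the collinear orbits with
the electrons on opposite sides of the nucleus~\cite{WRT,Sano}. The existence of
particular collinear periodic orbits of atoms has since been studied by
variational methods~\cite{CFV,BCT,Ye}. For one particle and two centers,
symbolic dynamics has been proved when a relativistic correction or a
reflecting wall is added~\cite{BC,BT}.

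Less is known about H$_2$. L\'opez-Castillo~\cite{ALC} classified its axial
motions as $eZZe$, $ZeZe$, $ZeeZ$ and $ZZee$, according to the order of the
electrons $e$ and the protons $Z$. He computed a few short periodic orbits and
their stability exponents, and used them in a trace formula. The evidence for
chaos in that work is numerical, as it is in the later study of a smoothed
model~\cite{MCU}. The parallel eigenvalue of the symmetric stretch (Wannier)
orbits was left undetermined in~\cite{ALC}, because these orbits pass through a
simultaneous binary collision (SBC). We know of no earlier proof of chaos for
H$_2$ at any energy.

The SBC is well studied in celestial mechanics. In the collinear four-body
problem the passage through it is $C^1$~\cite{El}, and in fact exactly
$C^{8/3}$~\cite{MS}. Duignan and Dullin~\cite{DD} traced this exponent to the
first term that couples the two binaries. In the molecule that term is the
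dipole--dipole interaction, which gravitating binaries do not have. We show that
it lowers the exponent to $4/3$, with a coefficient that never vanishes
(Theorem~\ref{sbc}).

Our main result, Theorem~\ref{chaos}, turns this local fact into chaos at every
energy. The construction of a horseshoe near parabolic orbits goes back to
Sitnikov, Alekseev and Moser~\cite{Moser}. Its difficult step is to show that the
incoming and outgoing parabolic manifolds differ, and this usually needs a
small parameter. Here they differ because an analytic curve cannot remain
analytic after crossing the SBC transversally.

Theorem~\ref{wannier} treats the missing Wannier eigenvalue, and
Theorem~\ref{tori} the invariant tori. It is known that specially constructed
perturbations of low smoothness destroy invariant curves~\cite{Herman}, and that
a jump of curvature destroys the caustics near the wall of a
billiard~\cite{Hub}. In H$_2$ the loss of smoothness comes from the Coulomb
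forces themselves.

\section{Theory and Models}

\subsection*{Axial configurations}

We use atomic units and fix the protons at $\pm R/2$. Electron 1 is at
$R/2+\sigma_1x$ and electron 2 at $-R/2-\sigma_2y$, with $x,y\ge0$. The signs
$(\sigma_1,\sigma_2)=(1,1)$, $(1,-1)$ and $(-1,-1)$ give $eZZe$, $ZeZe$ and
$ZeeZ$. Each is an invariant subsystem of the molecule in three dimensions. The
electronic energy is
\begin{equation}\label{ham}
E=\frac{p_x^2+p_y^2}{2}-\frac1x-\frac1y-\frac1{R+\sigma_1x}
-\frac1{R+\sigma_2y}+\frac1{R+\sigma_1x+\sigma_2y}.
\end{equation}
Up to scaling, the dynamics depends only on $RE$. In terms of the Kepler
energies $a=p_x^2/2-1/x$ and $b=p_y^2/2-1/y$,
\begin{equation}\label{split}
E+\frac1R=a+b+W,\qquad
W=\frac{\sigma_1\sigma_2\,xy\,(2R+\sigma_1x+\sigma_2y)}
{R(R+\sigma_1x)(R+\sigma_2y)(R+\sigma_1x+\sigma_2y)}.
\end{equation}
An isolated electron--proton collision is continued as an elastic bounce. The
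flow through it is analytic in Levi-Civita variables, or in those
of~\cite{ALC}. The SBC is the event $x=y=0$.

\subsection*{Collision variables and return map}

Let $s$ be the time elapsed since collision on the Kepler orbit through
$(x,p_x)$, counted as negative before the collision. Define $r$ in the same way
for $(y,p_y)$. The pairs $(s,a)$ and $(r,b)$ are canonical, and
\[
x=s^{2/3}X(as^{2/3}),\qquad y=r^{2/3}X(br^{2/3}),
\]
where $X$ is analytic near $0$, $X(0)=(9/2)^{1/3}$, and cube roots are real.
Near an SBC the implicit function theorem solves~(\ref{split}) as
$a=E+1/R-b-G$, with
\[
G=s^{2/3}r^{2/3}g(s^{2/3},r^{2/3},b),\qquad
g(0,0,b)=\gamma:=\frac{2\sigma_1\sigma_2}{R^3}\Bigl(\frac92\Bigr)^{2/3},
\]
and $g$ analytic. With $s$ as the time, the equations on the energy surface are
\begin{equation}\label{red}
\frac{dr}{ds}=1+G_b,\qquad \frac{db}{ds}=-G_r .
\end{equation}

Our surface of section $\Sigma$ is $x=0$, with triple collisions removed. A point
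of $\Sigma$ is a state $(y,p_y)$ of electron 2. Near $y=0$ we use the chart
$(\theta,b)$, where $\theta$ is the value of $r$ at $s=0$. The area form is
$dy\wedge dp_y=d\theta\wedge db$, and the SBCs form the line
$L=\{\theta=0\}$. Time reversal is denoted by $\iota$, so that
$\iota(\theta,b)=(-\theta,b)$. The first return map to $\Sigma$, where it exists,
is denoted by $F$. It preserves area and satisfies $F^{-1}=\iota F\iota$.

\subsection*{Results taken from the literature}

a) {\it Parabolic manifolds}~\cite{McG}. Consider an analytic plane map equal to
the identity, plus $(P_1,P_2)$, plus terms of higher order, where $P_1,P_2$ are
homogeneous polynomials in $(\xi,\eta)$ of the same degree $\ge2$. Suppose that
$P_1(\xi,0)<0$, $P_2(\xi,0)=0$ and $\partial_\eta P_2(\xi,0)>0$ for $\xi>0$.
Then the points whose iterates tend to the origin within a small sector about
the positive $\xi$-axis form a graph $\eta(\xi)$, analytic for $\xi>0$.

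b) {\it Stretching along paths}~\cite{PZ}. Let $Q$ be a topological rectangle
with two opposite sides marked. Let $Q_1,\dots,Q_m$ be disjoint compact subsets
on which a map $F$ is continuous. Suppose that every path in $Q$ joining the
marked sides has, for each $n$, a subpath in $Q_n$ whose image lies in $Q$ and
joins the marked sides. Then every periodic sequence of indices is the itinerary
of a periodic point of $F$ with the same period.

c) {\it Horseshoes}~\cite{Katok}. If a smooth diffeomorphism of a closed surface
has positive topological entropy on a compact invariant set, then every
neighborhood of that set contains a hyperbolic horseshoe.

\section{Results and Discussions}

\subsection*{Classical studies}

\subsubsection*{Simultaneous binary collisions}

Fix a point of $L$ and a small $\ell>0$. For nearby points of $\Sigma$, let
$\Pi(\theta,b)$ be the value of $(r-s,b)$ at $s=\ell$.

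\begin{theorem}\label{sbc}
In the three configurations, for all $R>0$ and all $E$, the map $\Pi$ extends
across $L$ as $\Pi=\Pi_0\circ K$. Here $\Pi_0$ is an analytic local
diffeomorphism and
\begin{equation}\label{K}
K(\theta,b)=\bigl(\theta,\;b+c(\theta)\bigr)+O(|\theta|^{5/3}),\qquad
c(\theta)=\begin{cases}-k|\theta|^{4/3},&\theta\ge0,\\
2k|\theta|^{4/3},&\theta\le0,\end{cases}
\end{equation}
with $k=\gamma\,\Gamma(2/3)^2/\Gamma(1/3)\ne0$. The remainder is analytic for
$\theta\neq0$, and its derivatives $\partial_\theta^j\partial_b^m$ are
$O(|\theta|^{5/3-j})$.
\end{theorem}

\begin{proof}
Put $z=(z_1,z_2)=(r-s,b)$ and write~(\ref{red}) as $dz/ds=f(s,z)$. Its leading
part is
\[
f^0(s,z_1)=\Bigl(0,\;-\tfrac23\gamma\,s^{2/3}(s+z_1)^{-1/3}\Bigr).
\]
Let $s$ lie in a narrow complex sector about the positive axis, with
$|z_1|\le\frac34|s|$ and $z_2$ in a fixed complex disc. There $f$ is holomorphic,
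$f_1=O(s^2)$ and $f-f^0=O(s)$. On a smaller disc and for $|z_1|\le\frac23|s|$,
Cauchy's estimates give
\begin{equation}\label{cauchy}
D_z^jf=O(|s|^{1/3-j}),\qquad D_z^j(f-f^0)=O(|s|^{1-j}).
\end{equation}

{\it The collision orbit.} The Lipschitz constant $O(|s|^{-2/3})$ is integrable.
For small $\ell$, Picard iteration therefore gives a unique solution $z^0(s;b)$
with $z^0(0)=(0,b)$. It is holomorphic in $b$, and $z^0_1=O(s^3)$. The
linearization along it has a fundamental matrix $M$ of determinant one, with
\begin{equation}\label{M}
M(s)=I+\int_0^sD_zf^0(s',0)\,ds'+O(|s|^{2/3})=I+O(|s|^{1/3}).
\end{equation}
The second column of $M$ is $\partial_bz^0$.

{\it The inner region.} Write $\theta=\pm\lambda^3$, $s=\lambda^3S$ and
$r=\lambda^3U$. Then
\[
\frac{dU}{dS}=1+O(\lambda^6),\qquad
\frac{db}{dS}=-\lambda^4\,\partial_U\bigl[S^{2/3}U^{2/3}
g(\lambda^2S^{2/3},\lambda^2U^{2/3},b)\bigr],
\]
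with $U(0)=\pm1$. On $0\le S\le2$ the zeros of $S$ and $U$ are well separated.
Near them we take $S^{1/3}$ or $U^{1/3}$ as the independent variable, which makes
the equations analytic, also at $\lambda=0$. Hence the solution at
$s_1=2\lambda^3$ is holomorphic in $(\lambda,b)$ near $\lambda=0$, and
\begin{equation}\label{inner}
z(s_1)=(\theta,b)+\int_0^{s_1}f^0(s,\theta)\,ds+O(\theta^2).
\end{equation}
The integral is a constant vector times $\lambda^4$, which defines it for complex
$\lambda$. In the same way $|\theta|^{4/3}$ is continued as $\lambda^4$.

{\it The outer region.} Take $\lambda$ in a narrow sector and follow the segment
from $s_1$ to $\ell$. On it $|s|$ increases, and since $f_1=O(s^2)$ the solution
stays in the domain of~(\ref{cauchy}). Let $\Delta=z-z^0$. Gronwall's inequality
gives $\Delta=O(\theta)$, and one more integration gives
$\Delta=(\theta,0)+O(|\theta||s|^{1/3})$. Define
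\begin{align*}
\mathcal N&=f(s,z)-f(s,z^0)-D_zf(s,z^0)\Delta,\\
\mathcal N^0&=f^0(s,\theta)-f^0(s,0)-\theta\,\partial_{z_1}f^0(s,0).
\end{align*}
Taylor's formula with~(\ref{cauchy}) and~(\ref{M}) gives
$\mathcal N^0=O(|\theta|^2|s|^{-5/3})$ and
\[
\frac{d}{ds}(M^{-1}\Delta)=M^{-1}\mathcal N
=\mathcal N^0+O(|\theta|^2|s|^{-4/3}).
\]
By~(\ref{M}) and~(\ref{inner}), the value of $M^{-1}\Delta$ at $s_1$ is
$(\theta,0)+\int_0^{s_1}\mathcal N^0ds+O(|\theta|^{5/3})$. Therefore
\begin{equation}\label{outer}
M(\ell)^{-1}\Delta(\ell)=(\theta,0)+\int_0^\infty\mathcal N^0\,ds
+O(|\theta|^{5/3}).
\end{equation}

{\it The coefficient.} The integral in~(\ref{outer}) equals
$(0,-\frac23\gamma I_\pm\lambda^4)$, where
\[
I_\pm=\int_0^\infty S^{2/3}\Bigl[(S\pm1)^{-1/3}-S^{-1/3}
\pm\tfrac13S^{-4/3}\Bigr]dS .
\]
These are analytically continued Beta integrals. With
$\beta=\Gamma(2/3)^2/\Gamma(1/3)$,
\[
I_+=B(\tfrac53,-\tfrac43)=\tfrac32\beta,\qquad
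I_-=-B(\tfrac53,\tfrac23)+B(\tfrac23,-\tfrac43)=-3\beta .
\]
So the integral is $(0,c(\theta))$.

Finally, put $\Pi_0(\theta,b)=z^0(\ell;b)+M(\ell;b)(\theta,0)$. This map is
analytic, and its derivative on $L$ is $M(\ell)$. Equation~(\ref{outer}) says that
$K=\Pi_0^{-1}\Pi$ satisfies~(\ref{K}). The estimate holds in complex sectors
about both halves of the $\theta$-axis, so Cauchy's estimates give the bounds on
the derivatives.
\end{proof}

The approach to the collision is described by $\hat K=\iota K\iota$. Up to
analytic changes of coordinates, the passage from $s=-\ell$ to $s=\ell$ is
\[
K\hat K^{-1}(\theta,b)=\bigl(\theta,\;b-3k\,\mathrm{sgn}(\theta)|\theta|^{4/3}
\bigr)+O(|\theta|^{5/3}).
\]
This map is $C^{4/3}$ and no smoother. The return map $F$ is $C^1$, and locally
\begin{equation}\label{F}
F=\hat K^{-1}\circ(\text{an analytic map})\circ K .
\end{equation}
The factor $K$ is needed only when the initial point is near $L$, and the factor
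$\hat K^{-1}$ only when its image is.

\subsubsection*{Periodic orbits and symbolic dynamics}

In the orbits constructed next, electron 1 makes a long excursion between
consecutive collisions, while electron 2 oscillates in the remaining H$_2^+$
ion. The symbol of an excursion counts these oscillations, up to a fixed shift.
It is defined precisely in~(\ref{symbol}).

\begin{theorem}\label{chaos}
Let $R>0$. Consider $eZZe$ with $E<0$, or $ZeZe$ with $E\neq-4/R$. There is an
$n_0$ such that every sequence of integers $n_j\ge n_0$, $j\in\mathbb Z$, is the
sequence of symbols of an orbit of energy $E$. Periodic sequences are realized by
periodic orbits. If $n_j\ne n_{j-1}$ for all $j$, the orbit has only isolated
binary collisions.

Consequently, for every $R>0$ and every real $E$, the molecule has a compact
invariant set of positive topological entropy with only isolated binary
collisions. For some $h>0$ and all large $T$, it has at least $e^{hT}$ primitive
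periodic orbits of period at most $T$ that are hyperbolic within the axial
subsystem.
\end{theorem}

\begin{proof}
In both configurations $\sigma_1=1$ and
\[
-2/x^2\le\ddot x\le-1/(R+x)^2 .
\]
An outgoing electron 1 therefore either turns back, or escapes with a positive
limiting speed, or escapes with limiting speed zero. We call these orbits
{\it returning}, {\it escaping} and {\it parabolic}. No triple collision occurs
while $x$ increases. Returning is an open condition. So is escaping, since it
means that $p_x>2/\sqrt x$ at some time on the outgoing leg.

{\it Step 1: the motion near infinity.} On a parabolic orbit the energy
$p_y^2/2-1/y-1/(R+\sigma_2y)$ of the ion tends to $E$. Under our hypotheses this
is a regular level of the ion, made of one or two regularized periodic orbits.
(The value $-4/R$ is that of the equilibrium between the protons.) What follows
applies to each of them. Let $T_0$ be its period.

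Put $x=2/q^2$ and $p=p_x$. The regularized energy surface is analytic near
$q=p=0$. It has coordinates $(q,p,\phi)$, where $\phi\in\mathbb R/\mathbb Z$ is
the phase of the regularized motion of electron 2 for frozen $q,p$, measured
from a collision. The phase increases along orbits, and
$\iota(q,p,\phi)=(q,-p,-\phi)$. We have
\[
\dot q=-q^3p/4,\qquad \dot p=-q^4/4+O(q^6).
\]
One turn of $\phi$ thus gives the analytic map
$(q,p)\mapsto(q,p)-\frac14T_0\,q^3(p,q)+\dots$. It satisfies the hypotheses of a)
with $\xi=p+q$ and $\eta=p-q$.

Along a monotone leg in $q\le q_0$, the quantity $p^2-q^2$ changes by
$O(q_0^4)$. In particular parabolic orbits have $p=q+O(q^3)$. They are therefore
exactly the orbits given by a), and they form an analytic cylinder. For small
$q_0$ the cylinder cuts the annulus $A=\{q=q_0,\ 0<p<2q_0\}$ in an analytic
simple closed curve $C$. Points of $A$ with $p\le q_0/2$ return, and those with
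$p\ge3q_0/2$ escape. By openness, $C$ goes once around $A$, all points below it
return, and all points above it escape.

A point below $C$ next meets $q=q_0$ on the incoming annulus $\iota A$. This
defines a diffeomorphism $P$ from the region below $C$ onto its mirror image.
Let $\Delta\phi$ be the phase gained on the way. It is continuous, it is bounded
outside any neighborhood of $C$, and it tends to infinity at $C$. By
reversibility it is large exactly when the image point is close to $\iota C$.

{\it Step 2: a parabolic orbit that starts at an SBC.} Parametrize $L$ by the
initial energy $a_0=E+1/R-b\in\mathbb R$ of electron 1. We have
$\dot a=-W_x\dot x$ and $W_x\le(R+x)^{-2}$. So $a\ge a_0-1/R$ on the outgoing
leg, and the orbit escapes if $a_0>1/R$.

Now let $a_0\to-\infty$. As long as $x,y\le R/4$ and $\dot x>0$, we have
$a=a_0+O(1)$ and $b=|a_0|+O(1)$. Electron 1 then turns within a time
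$O(|a_0|^{-3/2})$, during which $x,y=O(1/|a_0|)$. Hence these orbits return.

The parabolic points of $L$ thus form a nonempty compact set. On a small disc
$D=\iota D\subset\Sigma$ around one of them, the flow defines a $C^1$ embedding
$\Psi:D\to A$. By Theorem~\ref{sbc} the parabolic points of $D$ form the curve
\[
C^s=\Psi^{-1}(C)=\{\Phi\circ K=0\},
\]
where $\Phi$ is analytic and $d\Phi\ne0$. The sign of $\Phi\circ K$ separates
return from escape. Since $K$ is the identity on $L$, the parabolic set in $L$ is
locally the zero set of an analytic function. Its accumulation points form an
open, closed and bounded subset of $L$, so there are none. The set is therefore
finite, and at one of its points $z_*=(0,b_*)$ the function $\Phi(0,b)$ changes
sign. From now on $D$ is centered at $z_*$.

{\it Step 3: the separatrices cross.} The points that are parabolic in the past
form the curve $C^u=\iota C^s$. There are two cases.

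If $\Phi_b(z_*)=0$, then $C^s$ is a $C^1$ graph $\theta=\chi(b)$, where $\chi$ has
an isolated zero at $b_*$ and changes sign there. The curve $C^u$ is
$\theta=-\chi(b)$.

If $\Phi_b(z_*)\ne0$, then $\Phi=0$ is an analytic graph $b=\psi_0(\theta)$.
By~(\ref{K}), $C^s$ is the graph of
$\psi(\theta)=\psi_0(\theta)-c(\theta)+O(|\theta|^{5/3})$, and $C^u$ is the graph
of $\psi(-\theta)$. Their difference is
\begin{equation}\label{splitting}
\psi(\theta)-\psi(-\theta)=2\psi_0'(0)\,\theta
+3k\,\mathrm{sgn}(\theta)|\theta|^{4/3}+O(|\theta|^{5/3}).
\end{equation}
Since $k\neq0$, it has an isolated zero with a change of sign, whatever the value
of $\psi_0'(0)$.

In both cases $C^s$ and $C^u$ cross at the isolated intersection $z_*$. We can
therefore choose continuous coordinates $(\xi,\eta)\in(-2,2)^2$ near $z_*$ with
$C^s=\{\xi=0\}$ and $C^u=\{\eta=0\}$. We orient them so that $\xi>0$ returns in
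the future and $\eta>0$ returns in the past. Let $Q=[0,1]^2$, with marked sides
$\xi=0$ and $\xi=1$.

{\it Step 4: the symbols.} For orbits that go from $D$ back to $D$ we have
$F=(\iota\Psi\iota)^{-1}P\Psi$. Fix a real lift of $\phi$ on $\Psi(D)$. The symbol
of the excursion from $z$ to $Fz$ is the integer
\begin{equation}\label{symbol}
n(z)=\phi(\Psi z)+\Delta\phi+\phi(\Psi\iota Fz).
\end{equation}
It is unchanged by time reversal: $n(\iota Fz)=n(z)$. The sets
$Q_n=\{z\in Q:Fz\in Q,\ n(z)=n\}$ are disjoint. They are compact, because a bound
on $\Delta\phi$ keeps $z$ away from $C^s$.

Take a path in $Q$ from $\xi=1$ up to its first contact with $\xi=0$. By Step 1
its image under $P\Psi$ lies on the returning side of $\iota C$, and the lifted
phase of the image runs from a bounded value to $+\infty$. Where the phase is
large the image is close to $\iota C$. Both bounds are independent of the path.

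Thus, for every $n$ beyond a fixed $n_0$, the $n$-th turn of this spiral runs
along the whole arc $\iota\Psi\iota\{\eta=0,\ |\xi|\le3/2\}$, within
$0<\eta<1$. It contains a piece that crosses $\iota\Psi\iota(Q)$ from one marked
side to the other. So b) applies to any finite family of the sets $Q_n$,
$n\ge n_0$, and all periodic sequences are realized. An arbitrary sequence is a
limit of periodic ones, and it is realized by compactness of the $Q_n$.

Let $z_j\in Q_{n_j}$ be such an orbit. If $z_j\in L$, then $\iota z_j=z_j$, and
time reversal gives $n_{j-1}=n(\iota z_j)=n_j$. Sequences without equal neighbors
therefore give orbits that avoid $L$.

{\it Step 5: entropy.} Choose three symbols, and let $\Lambda$ be the set of
points whose sequences use only these and have no equal neighbors. It is compact,
invariant and disjoint from $L$. It maps continuously onto a subshift of entropy
$\log2$. The return time is bounded on $\Lambda$, so the flow has positive entropy
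too.

Near $\Lambda$ the map $F$ is analytic, and it is a composition of embeddings of
discs and of a compact annulus. It therefore extends to a diffeomorphism of the
sphere, which can be smoothed away from $\Lambda$. By c) there is a hyperbolic
horseshoe near $\Lambda$, and its periodic orbits give the bound $e^{hT}$.
Finally, $eZZe$ covers every $E<0$ and $ZeZe$ covers every $E\ge0$.
\end{proof}

Unbounded sequences give orbits on which electron 1 goes arbitrarily far and
always comes back. The range $E\ge0$ has no counterpart in helium, where the
virial identity forbids periodic motion at such energies. In the molecule an
electron held between the protons can store any amount of energy.

\subsubsection*{Axial Wannier orbits}

The Wannier orbit $x(t)=y(t)$ exists in $eZZe$ for $E<0$ and in $ZeeZ$ for all
$E$. It is a fixed point of $F$ on $L$. Since $F$ is $C^1$, its parallel stability
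matrix $DF$ is well defined.

\begin{theorem}\label{wannier}
Both Wannier orbits have $\operatorname{tr}DF<2$ at every energy. As
$\rho=-(RE+1)\to\infty$, both are elliptic in the parallel direction, with
\[
\operatorname{tr}DF=2-48\pi^2\rho^{-3}\,(1+o(1)).
\]
For $RE<0$ close to zero, the $eZZe$ orbit has $\operatorname{tr}DF<-2$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_1=\sigma_2$, and let the collisions occur at $t=0$ and
$t=T$. On the orbit $\ddot x<0$. Variations at fixed energy, modulo the flow, are
represented by $\delta y=-\delta x=\xi$, where
\begin{equation}\label{var}
\ddot\xi=\bigl[2x^{-3}+2(R+\sigma x)^{-3}\bigr]\xi .
\end{equation}
For $0<t<T/2$ put $u=\xi/\dot x$ and $J=\dot x\dot\xi-\ddot x\xi$. Then
\begin{equation}\label{uJ}
\dot u=J/\dot x^2,\qquad \dot J=4(R+2\sigma x)^{-3}\dot x^2u,
\end{equation}
and both coefficients are integrable at $t=0$.

For such a variation $\delta r=-\delta s$. Moreover
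$\xi=\dot x\,\delta r+O(t^{4/3})\,\delta b$ and $\delta b=J-W_y\xi$, with
$W_y=O(t^{2/3})$. By~(\ref{M}), the variation corresponds to the tangent vector
$(\delta\theta,\delta b)=\lim_{t\to0}(2u,J)$ of $\Sigma$.

Let $\xi_1$ and $\xi_2$ have $(u,J)\to(1,0)$ and $(0,1)$. Their Wronskian is one.
Let $Y$ be the matrix with columns $(\xi_i,\dot\xi_i)$ at $t=T/2$. The second half
of the orbit is the time reverse of the first, so in this basis
$DF=\mathrm{diag}(-1,1)\,Y^{-1}\,\mathrm{diag}(1,-1)\,Y$. Hence
\begin{equation}\label{trace}
\operatorname{tr}DF=2-4\xi_1\dot\xi_2=-2-4\xi_2\dot\xi_1\qquad(t=T/2).
\end{equation}

By~(\ref{uJ}), $u$ and $J$ are positive and increasing for both solutions. At the
turning point $\xi_i=J_i/|\ddot x|>0$. By~(\ref{var}) both solutions are convex,
and $\xi_2(0)=0$, so $\dot\xi_2(T/2)>0$. This proves $\operatorname{tr}DF<2$.

Next scale to $E+1/R=-1$, so that $R=\rho$, and let $R\to\infty$. The limit is the
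Kepler orbit with $b=-1/2$. It has $T=2\pi$, $dT/db=6\pi$,
$\int_0^\pi\dot x^2dt=\pi$, and $|\ddot x|=1/4$ at the turning point. In the
limit $\xi_1=\dot x$ and $\xi_2=\partial y/\partial b$. Therefore
\[
\xi_1(T/2)=\frac{1}{|\ddot x(T/2)|}\int_0^{T/2}
\frac{4\dot x\,\xi_1\,dt}{(R+2\sigma x)^3}\sim\frac{16\pi}{R^3},\qquad
\dot\xi_2(T/2)\to\frac14\cdot\frac12\frac{dT}{db}=\frac{3\pi}4 .
\]
Substitution in~(\ref{trace}) gives the asymptotic formula.

Finally take $eZZe$ with $E=0$. Then $\dot x$ decays like $t^{-1/3}$, and
by~(\ref{uJ}) $u_1$ grows at least like $t^{5/3}$. Thus $\xi_1\to\infty$, and
$\dot\xi_1(t_0)>0$ for some $t_0$. The inequality persists for $E<0$ near zero.
By convexity $\dot\xi_1(T/2)>0$, and~(\ref{trace}) gives $\operatorname{tr}DF<-2$.
\end{proof}

\subsection*{Semiclassical studies}

\subsubsection*{Invariant tori}

By a {\it quasi-periodic curve} we mean a $C^1$ embedding
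$z:\mathbb R/\mathbb Z\to\Sigma$ with $F(z(\phi))=z(\phi+\omega)$, $\omega$
irrational. Put $u=z'$ and choose a continuous vector field $v$ along the curve
with $u\wedge v=1$. Then
\[
DF\,u(\phi)=u(\phi+\omega),\qquad
DF\,v(\phi)=v(\phi+\omega)+\tau(\phi)\,u(\phi+\omega).
\]
The mean $\bar\tau$ of $\tau$ does not depend on $v$ and is called the
{\it twist}. The usual KAM tori cut a section in such curves, with
$\bar\tau\ne0$.

\begin{theorem}\label{tori}
In the three configurations, for all $R>0$ and all $E$, there is no
quasi-periodic curve of nonzero twist whose intersection with $L$ is nonempty and
transversal.
\end{theorem}

\begin{proof}
Suppose that there is one. The set $\mathcal S=z^{-1}(L)$ has a finite number $m$
of points, and we may assume $0\in\mathcal S$. Let $d_n$ be the distance from
$n\omega$ to $\mathcal S$.

{\it Choice of scales.} By continued fractions, there are arbitrarily large $N$
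for which the points $n\omega$, $|n|\le N$, are more than $1/(8N)$ apart. At most
$m$ of these indices have $d_n\le1/(16N)$. The others satisfy
$\sum d_n^{-2/3}=O(N)$. Along a subsequence of $N$, the ratios $-\log d_n/\log N$
of the exceptional indices converge in $[1,\infty]$. Choose $\alpha\in(3/2,3)$
different from these limits, and put $\delta=N^{-\alpha}$. Then
\[
N\delta=o(\delta^{1/3}),\qquad 1/N=o(\delta^{1/3}).
\]
Each index has either $d_n=o(\delta)$, in which case we call it a {\it hit}, or
$\delta=o(d_n)$. There are at most $m$ hits, and $n=0$ is one of them.

We compare the orbits $z_n=z(n\omega)$ and $\tilde z_n=z(n\omega+\delta)$. Write
their tangent vectors $u_n$ and $\tilde u_n$ in a smooth frame of unit area, and
put $\Omega_n=u_n\wedge\tilde u_n$ and $e_n=DF(\tilde z_n)-DF(z_n)$. Since
$\det DF=1$,
\begin{equation}\label{omega}
\Omega_{n+1}-\Omega_n=u_{n+1}\wedge e_n\tilde u_n .
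\end{equation}

{\it Steps without hits.} If neither $n$ nor $n+1$ is a hit, then
Theorem~\ref{sbc}, equation~(\ref{F}) and transversality give
$\|e_n\|\le C\delta(d_n^{-2/3}+d_{n+1}^{-2/3})$. The sum of $\|e_n\|$ over all
such steps is $o(\delta^{1/3})$.

Each of the ranges $[-N,0)$ and $(0,N]$ contains a block of $N'\ge N/(m+2)$
consecutive indices without a hit. On such a block
$\Omega_n=\Omega_*+o(\delta^{1/3})$ for some number $\Omega_*$. Write
$\tilde u_n=h_nu_n+\Omega_nv(n\omega)$. The coefficients $h_n$ are bounded, and
\[
h_{n+1}-h_n=\tau(n\omega)\Omega_n+O(\|e_n\|).
\]
Summing over the block and using equidistribution, we get
\[
O(1)=N'(\bar\tau+o(1))\,\Omega_*+o(N'\delta^{1/3}).
\]
As $\bar\tau\ne0$, it follows that $\Omega_n=o(\delta^{1/3})$ on both blocks.

{\it Hits.} At a hit, $\theta(z_n)=o(\delta)$ and
$\tilde\theta:=\theta(\tilde z_n)\sim\mu_n\delta$, where $\mu_n=d\theta(u_n)$ is
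bounded away from zero. By~(\ref{K}), the factor $K$ of the next step and the
factor $\hat K^{-1}$ of the preceding step together contribute
to~(\ref{omega}) the amount
\[
\mu_n^2\bigl[c'(\tilde\theta)+c'(-\tilde\theta)\bigr]+o(\delta^{1/3})
=-4k|\mu_n|^{7/3}\delta^{1/3}+o(\delta^{1/3}).
\]
Factors of these steps that are not attached to a hit contribute
$o(\delta^{1/3})$, as before. All hits thus contribute with the same sign, and at
least one lies between the two blocks. So $\Omega_n$ changes between the blocks by
at least a constant times $\delta^{1/3}$. This is a contradiction.
\end{proof}

The theorem applies in particular where perturbation theory would suggest
regular motion. Scale to $E+1/R=-1$. On the annulus $-1<b<0$ use the action
$(-2b)^{-1/2}$ and the mean anomaly $\varphi$ of electron 2. For $R=\infty$ the
return map is
\[
\varphi\mapsto\varphi+2\pi\Bigl(\frac{-b}{1+b}\Bigr)^{3/2},\qquad b\mapsto b,
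\]
and the annulus is filled with invariant circles of nonzero twist.

\begin{corollary}
Let $\mathcal I\subset(-1,0)$ be a compact interval. For all sufficiently large
finite $R$, no quasi-periodic curve goes around the annulus $b\in\mathcal I$.
\end{corollary}

\begin{proof}
The construction in Theorem~\ref{sbc} is uniform in $1/R$ near zero. So $DF$ is
uniformly H\"older, and $F$ converges to the map above in $C^1$. For large $R$,
$DF$ then turns every vector by an angle in $(-\pi,\pi)$, and it turns vertical
vectors (those with $d\varphi=0$) strictly in one sense, say the negative one.

We now use Birkhoff's graph argument. The direction angle $\alpha(\phi)$ of the
tangent to such a curve is periodic. The difference
$\alpha(\phi+\omega)-\alpha(\phi)$ has mean zero, so it equals the turning angle.
Suppose that $\alpha$ takes a vertical value $\alpha_0$. The rotation then maps
the closed set $\{\alpha\le\alpha_0\}$ into $\{\alpha<\alpha_0\}$. Since orbits
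are dense, that set is the whole circle, and so $\alpha<\alpha_0$ everywhere,
which is absurd.

The curve is therefore nowhere vertical, and it crosses $L=\{\varphi=0\}$
transversally. With $v$ vertical, $\tau$ has a constant sign, so
$\bar\tau\ne0$. This contradicts Theorem~\ref{tori}.
\end{proof}

\subsubsection*{Consequences for quantization}

The orbit sums of~\cite{ALC} keep two primitive orbits of $eZZe$ and none of
$ZeZe$. Theorem~\ref{chaos} shows that the complete sums have exponentially many
terms, and it labels an infinite family of them.

The parallel degree of freedom was omitted from those sums on the grounds that it
is unstable. For the axial Wannier orbits this reason fails at large $\rho$. By
Theorem~\ref{wannier} their parallel amplitude $|\det(DF-1)|^{-1/2}$ is finite at
all energies and grows like $\rho^{3/2}/(4\sqrt3\,\pi)$.

By the Corollary, an EBK quantization of two distant axial atoms cannot be based
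on exact smooth continuations of the uncoupled tori. Approximate tori may still
be used.

\section{Conclusions}

The classical hydrogen molecule has chaotic motion at every energy and every
internuclear distance. The reason is the energy exchange
$-3k\,\mathrm{sgn}(\theta)|\theta|^{4/3}$ between two nearly simultaneous
collisions. No analytic term can cancel it in the splitting~(\ref{splitting}), and
its fixed sign prevents cancellation along a quasi-periodic curve.

The following questions are not settled here.

a) The chaotic sets lie in the axial subsystems. Their perpendicular stability,
and the volume of chaotic motion in three dimensions, are not determined.

b) Theorem~\ref{chaos} does not cover the $ZeeZ$, $ZZee$ and pendulum
configurations of~\cite{ALC}.

c) Theorem~\ref{tori} does not exclude tori that avoid the SBC, or invariant
curves on which the motion is not $C^1$ conjugate to an irrational rotation.

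d) We compute no quantum levels, and we do not prove a trace formula for orbits
through the SBC.

\end{document}
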